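\documentclass[leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ui}{[0,1]}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\pionex}{\pi_{1}(X,x_0)}
\newcommand{\pioneh}{\pi_{1}(\bbh,b_0)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of the scattered products theorem]{A short proof of the scattered products theorem for fundamental groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brazas proved that a path-connected first countable space is homotopically Hausdorff exactly when products over scattered linear orders are well-defined in its fundamental groupoid. We give a short, self-contained proof. The difference between two paths is recorded by a function from the unit interval to the fundamental group, and the points where this function is not locally constant form a scattered set with no isolated point. The argument also gives the versions of the theorem for spaces that are not first countable and for arbitrary subgroups.
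\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction}

In a space with non-trivial local homotopy, a path may be a concatenation of infinitely many essential pieces. One would like its homotopy class to depend only on the classes of these pieces, so that the fundamental group $\pi_1$ and the fundamental groupoid $\Pi_1$ inherit infinite products. The obstacle is that homotopies between small pieces need not be small, so infinitely many of them cannot in general be pasted together.

Brazas \cite{BrazScattered} determined when this obstacle can be overcome for paths that are cut along a scattered set. Among first countable spaces, the required condition is the homotopically Hausdorff property, which is familiar from generalized covering space theory \cite{BDLM,FZ07}. The purpose of this paper is to derive his theorem directly from the definitions.

\subsection{Main Results}

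Let $\bbh=\bigcup_{n\in\bbn}C_n$ be the Hawaiian earring, where $C_n$ is the planar circle with center $(1/n,0)$ passing through $b_0=(0,0)$. Let $\ell_n$ be the loop at $b_0$ that runs once counterclockwise around $C_n$, and let $\ell_{\infty}=\ell_1\cdot(\ell_2\cdot(\ell_3\cdots))$. A space is \textit{scattered} if each of its non-empty subspaces has an isolated point. The \textit{scattered words} form the subgroup $Sc\leq\pioneh$ of classes of loops $\gamma$ with $\gamma^{-1}(b_0)$ scattered.

Suppose $S\subseteq\ui$ is closed and contains $0$ and $1$. We call the components of $\ui\backslash S$ the \textit{gaps} of $S$. Paths $\alpha,\beta:\ui\to X$ \textit{match along} $S$ if $\alpha|_S=\beta|_S$ and $\alpha|_{[a,b]}$ is path-homotopic to $\beta|_{[a,b]}$ for every gap $(a,b)$. Put $S_{\omega}=\{\frac{n-1}{n}\mid n\in\bbn\}\cup\{1\}$.

\begin{definition}\cite[Definition 1.1]{BrazScattered}\label{maindef}
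A path-connected space $X$ has
\begin{enumerate}
\item \textit{well-defined infinite $\pi_1$-products} if $f_{\#}([\ell_{\infty}])=g_{\#}([\ell_{\infty}])$ whenever $x\in X$ and $f,g:(\bbh,b_0)\to(X,x)$ are maps with $f_{\#}([\ell_n])=g_{\#}([\ell_n])$ for all $n$,
\item \textit{well-defined scattered $\pi_1$-products} if $f_{\#}|_{Sc}=g_{\#}|_{Sc}$ for all such $f$ and $g$,
\item \textit{well-defined infinite $\Pi_1$-products} if any two paths that match along $S_{\omega}$ are path-homotopic,
\item \textit{well-defined scattered $\Pi_1$-products} if any two paths that match along a closed scattered set containing $\{0,1\}$ are path-homotopic.
\end{enumerate}
\end{definition}

The space $X$ is \textit{homotopically Hausdorff} if, for each $x\in X$, the identity is the only element of $\pi_1(X,x)$ that can be represented inside every neighborhood of $x$. We give a new proof of the following theorem.

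\begin{theorem}[{Brazas \cite[Theorem 1.2 and Remark 6.8]{BrazScattered}}]\label{overallthm}
The following conditions on a path-connected first countable space $X$ are equivalent:
\begin{enumerate}
\item $X$ has well-defined infinite $\pi_1$-products,
\item $X$ has well-defined scattered $\pi_1$-products,
\item $X$ has well-defined infinite $\Pi_1$-products,
\item $X$ has well-defined scattered $\Pi_1$-products,
\item $X$ is homotopically Hausdorff.
\end{enumerate}
Without first countability, (1)--(4) are still equivalent and are implied by (5).
\end{theorem}

The substance of the theorem is the deduction of (2) and (4) from the other conditions. In \cite{BrazScattered}, this is done with the closure operators of Brazas and Fischer \cite{BFTestMap}. That proof uses one transfinite induction on a Cantor--Bendixson type rank, another on the stages of a closure, the theory of reduced paths in one-dimensional spaces, and an auxiliary space for passing from loops to paths. We know of no other proof in the literature; the sequel \cite{BrazReduction} quotes the theorem and builds on it.

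None of these tools is needed here. Given paths $\alpha$ and $\beta$ that match along $S$, we consider the class $D(s)$ of the loop that follows $\alpha$ up to time $s\in S$ and returns along $\beta$. We extend $D$ to $\ui$ by means of a nearest point of $S$. The points where $D$ is not locally constant lie in $S$, and the homotopically Hausdorff property prevents any of them from being isolated among the others. If $S$ is scattered, there are thus no such points, and $D(1)=D(0)$. This argument (Theorem \ref{groupoidthm}) gives (4) directly, and (2) is then a special case. With cosets in place of group elements, it also gives the subgroup-relative theorem of \cite{BrazScattered} (Theorem \ref{relativethm}).

Several ingredients have precedents. The small loops that compare $\alpha$ with $\beta$ near a point of $S$ occur in \cite[Section 5]{BrazScattered} for $\omega$-products of loops. They also occur in \cite[Lemma 4.2]{BrazReduction}, the closest earlier argument that we know. That lemma concludes $[\alpha]=[\beta]$ by a supremum argument, under the hypothesis that no point of $\alpha(S)$ carries a null sequence of non-trivial loops. Dividing $\ui$ according to the group element by which two lifts differ is a device used to prove unique path lifting under countability hypotheses; see \cite[Corollary 4.18]{BDLM} and compare \cite{FZ07}. Removing an isolated point from an exceptional set is a classical method, familiar from the uniqueness theory of trigonometric series, and Lemma \ref{shiftlemma} is a form of the Eilenberg--Mazur swindle. Our contribution is the observation that the isolated point method, applied to $D$, proves the theorem. No proof below relies on a result from the papers cited.

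The paper is organized as follows. Section 2 fixes notation. In Section 3, we relate infinite $\pi_1$-products to a sequential form of the homotopically Hausdorff property. Section 4 contains the main argument and completes the proof of Theorem \ref{overallthm}. Section 5 treats arbitrary subgroups, and Section 6 records what the argument says when $S$ is not scattered.

\section{Preliminaries and notation}

From now on, $X$ is a path-connected space. No separation axiom is assumed. We write $[\alpha]$ for the path-homotopy class of a path $\alpha:\ui\to X$ and $\alpha^{-}$ for its reverse. For $s,t\in\ui$, in either order, let $\alpha_{s,t}$ be the path $v\mapsto\alpha((1-v)s+vt)$ from $\alpha(s)$ to $\alpha(t)$. Since $\ui$ is simply connected,
\[
[\alpha_{s,t}][\alpha_{t,u}]=[\alpha_{s,u}]\qquad\text{for all }s,t,u\in\ui.
\]

A \textit{null sequence at} $x\in X$ is a sequence $\{\delta_n\}$ of loops based at $x$ such that each neighborhood of $x$ contains the image of $\delta_n$ for all large $n$. Equivalently, the formulas $f\circ\ell_n=\delta_n$ define a continuous map $f:(\bbh,b_0)\to(X,x)$. We parameterize $\ell_{\infty}$ so that it traverses $\ell_n$ on $\left[\frac{n-1}{n},\frac{n}{n+1}\right]$, and we write $\prod_{n=1}^{\infty}\delta_n$ for $f\circ\ell_{\infty}$. Note that $\ell_{\infty}^{-1}(b_0)=S_{\omega}$ is closed and scattered.

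A function from $\ui$ to a set is \textit{locally constant at} $p$ if it is constant on a neighborhood of $p$ in $\ui$. By connectedness, a function that is locally constant at each point of an interval is constant on that interval.

\section{The homotopically Hausdorff property and infinite products in fundamental groups}

\begin{definition}
We call $X$ \textit{sequentially homotopically Hausdorff} if, at every point of $X$, every null sequence $\{\delta_n\}$ with $[\delta_1]=[\delta_2]=\cdots$ satisfies $[\delta_1]=1$.
\end{definition}

\begin{lemma}\label{sequentiallemma}
If $X$ is homotopically Hausdorff, then it is sequentially homotopically Hausdorff. The converse holds if $X$ is first countable.
\end{lemma}

\begin{proof}
A class that contains a null sequence at $x$ is represented in every neighborhood of $x$. Conversely, if a class is represented in every neighborhood of $x$, then choosing a representative in each member of a neighborhood base $U_1\supseteq U_2\supseteq\cdots$ at $x$ gives a null sequence in that class.
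\end{proof}

\begin{lemma}\label{shiftlemma}
If $X$ has well-defined infinite $\pi_1$-products, then it is sequentially homotopically Hausdorff.
\end{lemma}

\begin{proof}
Let $\{\delta_n\}$ be a null sequence with $[\delta_n]=[\delta_{n+1}]$ for all $n$. The hypothesis applies to the maps defined by $f\circ\ell_n=\delta_{n+1}$ and $g\circ\ell_n=\delta_{n}$, so
\[
\left[\prod_{n=1}^{\infty}\delta_{n+1}\right]=\left[\prod_{n=1}^{\infty}\delta_{n}\right]=[\delta_1]\left[\prod_{n=1}^{\infty}\delta_{n+1}\right],
\]
where the second equality is a reparameterization. Cancelling gives $[\delta_1]=1$.
\end{proof}

\section{Scattered products in fundamental groupoids}

\begin{theorem}\label{groupoidthm}
If $X$ is sequentially homotopically Hausdorff, then it has well-defined scattered $\Pi_1$-products.
\end{theorem}

\begin{proof}
Let $\alpha$ and $\beta$ match along a closed scattered set $S$ containing $\{0,1\}$. For each $t\in\ui$, choose a point $r(t)\in S$ nearest to $t$, and put
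\[
D(t)=[\alpha_{0,r(t)}][\beta_{r(t),0}]\in\pi_1(X,\alpha(0)).
\]
Let $B$ be the set of points at which $D$ is not locally constant. Since $D(0)=1$ and $D(1)=[\alpha][\beta]^{-1}$, it suffices to show that $B$ is empty.

If $(a,b)$ is a gap of $S$, then $[\alpha_{a,b}][\beta_{b,a}]=1$, and so
\[
D(b)=[\alpha_{0,a}][\alpha_{a,b}][\beta_{b,a}][\beta_{a,0}]=D(a).
\]
As $r$ maps $(a,b)$ into $\{a,b\}$, the function $D$ is constant on $(a,b)$. Hence $B\subseteq S$.

Suppose $B\neq\emptyset$. Since $S$ is scattered, there are $p\in B$ and $\epsilon>0$ such that $B\cap(p-\epsilon,p+\epsilon)=\{p\}$. Take any $t\in\ui$ with $0<|t-p|<\epsilon$, and put $t_n=p+(t-p)/n$ and $s_n=r(t_n)$. The closed interval between $t$ and $t_n$ misses $B$, so $D(t)=D(t_n)$. Since $p\in S$, we have $|s_n-t_n|\leq|p-t_n|$, so $s_n\to p$. By the continuity of $\alpha$ and $\beta$ at $p$, the loops $\delta_n=\alpha_{p,s_n}\cdot\beta_{s_n,p}$ form a null sequence at $\alpha(p)=\beta(p)$. Moreover,
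\[
D(t)=D(t_n)=[\alpha_{0,p}][\delta_n][\beta_{p,0}]\qquad\text{for all }n.
\]
Thus $[\delta_n]$ does not depend on $n$, and the hypothesis gives $[\delta_n]=1$. Therefore $D(t)=[\alpha_{0,p}][\beta_{p,0}]=D(p)$. This shows that $D$ is locally constant at $p$, contrary to $p\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{overallthm}]
(4) $\Rightarrow$ (3) and (2) $\Rightarrow$ (1) hold because $S_{\omega}=\ell_{\infty}^{-1}(b_0)$ is scattered. For the next two implications, let $f,g:(\bbh,b_0)\to(X,x)$ satisfy $f_{\#}([\ell_n])=g_{\#}([\ell_n])$ for all $n$.

(3) $\Rightarrow$ (1) holds because $f\circ\ell_{\infty}$ and $g\circ\ell_{\infty}$ match along $S_{\omega}$.

(4) $\Rightarrow$ (2) Let $\gamma$ be a loop in $\bbh$ at $b_0$ such that the closed set $S=\gamma^{-1}(b_0)$ is scattered. For each gap $(a,b)$ of $S$, the connected set $\gamma((a,b))$ lies in one component $C_n\backslash\{b_0\}$ of $\bbh\backslash\{b_0\}$. So $\gamma_{a,b}$ is a loop in $C_n$, and its class is a power of $[\ell_n]$. Hence $f\circ\gamma$ and $g\circ\gamma$ match along $S$, and (4) gives $f_{\#}([\gamma])=g_{\#}([\gamma])$.

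By Lemma \ref{shiftlemma} and Theorem \ref{groupoidthm}, (1) implies the sequential homotopically Hausdorff property, which implies (4). Thus (1)--(4) are all equivalent to that property, and Lemma \ref{sequentiallemma} gives the assertions about (5).
\end{proof}

\section{Scattered products relative to a subgroup}

This section is not needed for Theorem \ref{overallthm}. It shows that the same argument yields the relative theorem in \cite{BrazScattered}. Fix $x_0\in X$ and a subgroup $H\leq\pionex$, which need not be normal. For a path $\eta$ starting at $x_0$, put $H^{\eta}=[\eta]^{-1}H[\eta]\leq\pi_1(X,\eta(1))$.

\begin{definition}\label{relativedef}
The space $X$
\begin{enumerate}
\item is \textit{homotopically Hausdorff relative to} $H$ if, for each path $\eta$ starting at $x_0$, no right coset of $H^{\eta}$ other than $H^{\eta}$ is represented in every neighborhood of $\eta(1)$,
\item has \textit{well-defined scattered $\Pi_1$-products relative to} $H$ if $[\alpha][\beta]^{-1}\in H$ whenever $\alpha$ and $\beta$ are paths starting at $x_0$ that agree on a closed scattered set $S\supseteq\{0,1\}$ and satisfy $[\alpha_{0,b}][\beta_{b,a}][\alpha_{a,0}]\in H$ for every gap $(a,b)$ of $S$.
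\end{enumerate}
\end{definition}

\begin{remark}
In \cite[Section 6]{BrazScattered}, the second property is phrased in terms of maps from a test space consisting of two arcs that meet along $S$. Such a map is the same as a pair of paths that agree on $S$, and the classes in Definition \ref{relativedef}(2) are the images of the test elements used there. Likewise, condition (2) below says that $H$ is $(C,c_{\infty})$-closed in the terminology of \cite{BrazScattered,BFTestMap}.
\end{remark}

\begin{theorem}[{Brazas \cite[Theorem 6.6]{BrazScattered}}]\label{relativethm}
The following are equivalent, where $\eta$ ranges over all paths starting at $x_0$:
\begin{enumerate}
\item $X$ has well-defined scattered $\Pi_1$-products relative to $H$,
\item if $\{\gamma_n\}$ is a null sequence at $\eta(1)$ with $[\gamma_n]\in H^{\eta}$ for all $n$, then $\left[\prod_{n=1}^{\infty}\gamma_n\right]\in H^{\eta}$,
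\item if $\{\delta_n\}$ is a null sequence at $\eta(1)$ with $H^{\eta}[\delta_1]=H^{\eta}[\delta_2]=\cdots$, then $[\delta_1]\in H^{\eta}$.
\end{enumerate}
These conditions hold if $X$ is homotopically Hausdorff relative to $H$, and the converse is true if $X$ is first countable.
\end{theorem}

\begin{proof}
(3) $\Rightarrow$ (1) Given $\alpha$, $\beta$, and $S$ as in Definition \ref{relativedef}, define $r$ and $D$ as in the proof of Theorem \ref{groupoidthm}. Let $B$ be the set of points at which $t\mapsto HD(t)$ is not locally constant. For each gap $(a,b)$, we have $D(b)D(a)^{-1}=[\alpha_{0,b}][\beta_{b,a}][\alpha_{a,0}]\in H$, so $B\subseteq S$. If $B\neq\emptyset$, take $p$, $\epsilon$, $t$, $t_n$, and $\delta_n$ as before, and put $\eta=\alpha_{0,p}$. Then
\[
HD(t)=HD(t_n)=H[\eta][\delta_n][\beta_{p,0}]=[\eta]H^{\eta}[\delta_n][\beta_{p,0}]\qquad\text{for all }n.
\]
So the coset $H^{\eta}[\delta_n]$ does not depend on $n$, and by (3) it equals $H^{\eta}$. Thus $HD(t)=HD(p)$ for all $t$ near $p$, contrary to $p\in B$. Hence $B=\emptyset$ and $H[\alpha][\beta]^{-1}=HD(1)=HD(0)=H$.

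(1) $\Rightarrow$ (2) Let $\alpha=\eta\cdot\prod_{n=1}^{\infty}\gamma_n$, let $\beta$ be $\eta$ followed by a constant path, and let $S=\{0\}\cup\{\frac{1+s}{2}\mid s\in S_{\omega}\}$. The class $[\alpha_{0,b}][\beta_{b,a}][\alpha_{a,0}]$ is trivial for the gap $(0,\frac12)$. For the gap on which $\alpha$ traverses $\gamma_n$, it is
\[
[\eta]\,([\gamma_1]\cdots[\gamma_n])\,([\gamma_1]\cdots[\gamma_{n-1}])^{-1}[\eta]^{-1}\in H.
\]
By (1), $[\eta]\left[\prod_{n=1}^{\infty}\gamma_n\right][\eta]^{-1}=[\alpha][\beta]^{-1}\in H$.

(2) $\Rightarrow$ (3) Here we follow the proof of \cite[Theorem 3.6]{BFTestMap}. The loops $\gamma_n=\delta_n\cdot\delta_{n+1}^{-}$ form a null sequence with classes in $H^{\eta}$, and $\prod_{n=1}^{\infty}\gamma_n$ is a reparameterization of $\delta_1\cdot\prod_{n=1}^{\infty}(\delta_{n+1}^{-}\cdot\delta_{n+1})$. Each loop $\delta_{n+1}^{-}\cdot\delta_{n+1}$ contracts, relative to its endpoints, within its own image. Since $\{\delta_n\}$ is null, these contractions paste to a continuous homotopy. So $[\delta_1]=\left[\prod_{n=1}^{\infty}\gamma_n\right]$, which lies in $H^{\eta}$ by (2).

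The last assertion follows from the proof of Lemma \ref{sequentiallemma}, applied to right cosets of $H^{\eta}$ in place of classes.
\end{proof}

\section{A remark on dense products}

In the proof of Theorem \ref{groupoidthm}, scatteredness serves only to supply an isolated point of $B$. If $X$ is sequentially homotopically Hausdorff and $\alpha$ and $\beta$ match along an arbitrary closed set $S\supseteq\{0,1\}$, the proof still shows that the closed set $B\subseteq S$ has no isolated point. Thus either $[\alpha]=[\beta]$ or $B$ is a non-empty perfect subset of $S$. The argument does not exclude the second alternative, so it does not decide the question in \cite[Section 7]{BrazScattered} about products over dense orders in homotopically Hausdorff Peano continua. Such products are studied further in \cite{BrazDense,BrazReduction}.

\end{document}
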